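\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
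\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[CM values and weight one forms]{A short proof of Ehlen's theorem on CM values\\
and harmonic weak Maa\ss{} forms of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehlen expressed the value of a Borcherds product at a single CM point through the
coefficients of a harmonic weak Maa\ss{} form of weight one, and showed that these
coefficients are given by logarithms of algebraic numbers. We give a short proof.
The new step is to treat differences of theta functions in one genus. The Borcherds
product attached to such a difference automatically has weight zero and is regular at the
CM point. No general position argument is needed, and all coefficients are handled at once.
\end{abstract}

\maketitle
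\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ} factored the norm of a difference of singular moduli.
Schofer \cite{Sch} extended their formula to the norms of CM values of Borcherds products.
In his formula the logarithm of the norm is a finite combination of Fourier coefficients
of one harmonic weak Maa\ss{} form of weight one, the derivative of an Eisenstein series.

Ehlen \cite{E12} removed the norm. His result has two parts. An individual CM value is a
combination of the coefficients of a harmonic form whose image under $\xi$ is a binary theta
function. Moreover, this form can be chosen so that its coefficients are given by logarithms
of algebraic numbers. The first part follows from Stokes' theorem. The difficulty lies in the
second part, and this is the part whose proof we simplify. We prove both.

\subsection{Individual CM values}

The notation is explained in Section~\ref{sec:prelim}. Let $L$ be an even lattice of type
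$(2,n)$ and let $U\subset L\otimes\Q$ be a positive definite plane. Put $P=L\cap U$,
$N=L\cap U^\perp$ and $T=\SO(U)$. Each $h\in T(\Af)$ gives a CM point $(z_U,h)$ and a theta
function $\Theta_P(\tau,h)$ of weight one. We write $\Phi_L$ for the regularized theta lift.

\begin{theorem}[{\cite[Theorems 1.3 and 6.5]{E12}}]\label{thm:value}
Let $f\in H_{1-n/2,L}$, and let $F\in\calH_{1,P^-}$ be any form with
$\xi F=\Theta_P(\tau,h)$. Then
\[
 \Phi_L(z_U,h,f)=\CT\langle f^+_{P\oplus N},F^+\otimes\Theta_{N^-}\rangle
 -\int^{\reg}\langle\ol{\xi f_{P\oplus N}},F\otimes\Theta_{N^-}\rangle\,v^{1+n/2}\,d\mu .
\]
\end{theorem}

If $f$ is weakly holomorphic, the integral vanishes. This is the case of Borcherds products.
We specialize to singular moduli in Section~\ref{sec:GZ}.

\subsection{The arithmetic of the coefficients}

Consider the $\Q$-vector space
\[
 \calL=\{\log|\alpha| : \alpha\in\ol{\Q}^\times\}\subset\R .
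\]
The average of the $\Theta_P(\tau,h)$ is an Eisenstein series $E_P$. It has a distinguished
preimage $\wt E_P$ under $\xi$, the one in Schofer's formula. Let $\kappa(n,\beta)$ be the
coefficients of the holomorphic part of $\wt E_P$. The following theorem contains
\cite[Theorem 7.2]{E12}; see Remark~\ref{rem:72}.

\begin{theorem}\label{thm:coeffs}
Let $P$ be any positive definite even lattice of rank two. There are forms
$\wt\Theta_P(\tau,h)\in\calH_{1,P^-}$ with $\xi\wt\Theta_P(\tau,h)=\Theta_P(\tau,h)$ such that
the following holds for the coefficients $c_h^+(n,\beta)$ of their holomorphic parts.
\begin{enumerate}
\item The average of $\wt\Theta_P(\tau,h)$ over $h$ is $\wt E_P$.
\item $c_h^+(n,\beta)=0$ for $n<-1/12$.
\item $c_h^+(n,\beta)-\kappa(n,\beta)\in\calL$ for all $n$ and $\beta$.
\item $\sum_{n,\beta}c_f(-n,\beta)\,c_h^+(n,\beta)\in\calL$ for every $f\in M^!_{1,P}$ with
rational coefficients and $c_f(0,0)=0$.
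\end{enumerate}
\end{theorem}

For the scalar-valued version, let $D<0$ be an odd fundamental discriminant. Let $\Cl(D)$ be
the group of classes of positive definite forms of discriminant $D$, let $h_D$ be its order,
and let $\frakA\subset\Cl(D)$ be a genus. For $Q\in\frakA$ write
\[
 \theta_Q=\sum_{x,y\in\Z}q^{Q(x,y)}=E_\frakA+g_Q,
\]
where $E_\frakA=\sum_n e_\frakA(n)q^n$ is the average over the genus and $g_Q$ is a cusp form.
Let $\wt E_\frakA$ be the scalar-valued form of $\wt E_P$ (Section~\ref{sec:scalar}), and let
$\kappa_\frakA(0)$ be the constant term of its holomorphic part. For a prime $p\mid D$, we
write $\chi_p$ for both the Legendre symbol and the genus character. Let $t(n)$ be the number
of primes that divide $D$ but not $n$.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{E12}}]\label{thm:scalar}
There are forms $\wt\theta_Q\in\calH_1(\Gamma_0(|D|),\chi_D)$ for $Q\in\frakA$, with
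holomorphic parts $\sum_n c_Q^+(n)q^n$, that have the following properties.
\begin{enumerate}
\item $c_Q^+(n)=0$ for $n<D/12$.
\item $\xi\wt\theta_Q=\theta_Q$.
\item $\sum_{R\in\Cl(D)}\wt\theta_{R^2Q}=h_D\wt E_\frakA$.
\item $c_Q^+(n)=0$ if $\chi_p(-n)=-\chi_p(\frakA)$ for some prime $p\mid D$.
\item For $n<0$ we have $c_Q^+(n)=\sum_{R\in\frakA}a_R(n)\,(g_Q,g_R)_{\Gamma_0(|D|)}$, with
rational numbers $a_R(n)$ that do not depend on $Q$.
\item $c_Q^+(0)=\kappa_\frakA(0)-\sum_{n>0}2^{-t(n)}e_\frakA(n)\,c_Q^+(-n)$.
\item $c_Q^+(n)\in\calL$ for all $n\ne0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Items (i) and (vii) are stronger than in \cite{E12}. There the vanishing is proved for
$n\le D/4$ under a hypothesis on $D$, and (vii) has an extra term coming from the principal
part.

We have also adjusted two formulas. The integral in Theorem~\ref{thm:value} has the sign,
conjugation and power of $v$ of the published version \cite[Theorem 1.1]{E17}. The weights in
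(vi) are the Fourier coefficients of $E_P$. This is what the derivation in \cite{E12} gives,
although the formula is printed there with the number of ideals of norm $n$ in their place.
\end{remark}

\subsection{The idea of the proof}

The coefficients in question are regularized Petersson products of theta functions with weakly
holomorphic forms $f$ of weight one. Following Viazovska \cite{V11}, the proof in \cite{E12}
writes $(f,\Theta_P)$ as the value at a CM point of a theta lift on a modular curve. The work
lies in choosing the curve and the input form so that the Borcherds product has weight zero and
its divisor misses the point. This is done by an embedding argument with two unimodular
lattices of rank $24$. The principal part is treated separately, by a lift in signature $(2,2)$.

We observe that the weight of the product and its order at the CM point depend only on the
component $f_0$ of $f$ at the zero coset. If $f_0=0$, there is nothing to arrange. The
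pairing of any $f$ with a \emph{difference} $\Theta_P(\tau,h)-\Theta_P(\tau,1)$ is of this
kind: on the lattice $P\cap hP$ it comes from a difference of two forms with the same zero
component. These differences span the cuspidal parts of the theta functions. The whole
argument is contained in Lemma~\ref{lem:zero} and Proposition~\ref{prop:key}, and it applies
equally to coefficients of positive, zero and negative index.

For odd fundamental discriminants the remaining Eisenstein part is known explicitly, and we
quote it as \cite{E12} does. For other lattices, Theorem~\ref{thm:coeffs}\,(iv) needs one
further limit computation, given in Section~\ref{sec:general}.

Duke and Li \cite{DL} treated prime discriminants independently, by the Rankin--Selberg method.
Viazovska \cite{V19} and Ehlen \cite{E17} went on to factor the algebraic numbers, and the
appendix of \cite{BEY} extends the theory to more general binary lattices. These papers also
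determine fields of definition. We do not address these refinements.

Several of our tools come from this literature. The use of weak Jacobi forms to pass to a
modular curve is taken from \cite{V19,E17}, where the input form still has to be adjusted to
obtain a product of weight zero. The description of a preimage as a generating series of
Petersson products is that of Ehlen and Sankaran \cite{ES}; see also \cite{ELS}.
Section~\ref{sec:value} is a condensed form of the argument in \cite{BF,BY,E12}. To our
knowledge the reduction to the case $f_0=0$ is new. No result of
\cite{E12,E17,V11,V19,DL,BEY} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vector-valued forms}

Write $\tau=u+iv\in\uhp$, $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $d\mu=du\,dv/v^2$. We denote the
constant term of a Laurent series by $\CT$.

Let $L$ be an even lattice with quadratic form $Q$ and dual $L'$, and let $L^-=(L,-Q)$. The
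space $\C[L'/L]$ has a basis $(\phi_\mu)$ and a bilinear pairing with
$\langle\phi_\mu,\phi_\nu\rangle=\delta_{\mu\nu}$. It carries the unitary Weil representation
$\rho_L$ of \cite{Bo98}, whose dual is $\rho_{L^-}$. The translation $\tau\mapsto\tau+1$
multiplies $\phi_\mu$ by $e(Q(\mu))$. The inversion $\tau\mapsto-1/\tau$ sends $\phi_\mu$ to a
fixed nonzero constant times $\sum_\nu e(-(\mu,\nu))\phi_\nu$.

Let $M_{k,L}\subset M^!_{k,L}\subset\calH_{k,L}$ be the spaces of holomorphic modular forms,
weakly holomorphic modular forms and harmonic weak Maa\ss{} forms of weight $k$ for $\rho_L$.
We write $f_\mu$ for the components of $f$ and $c_f(n,\mu)$ for its coefficients. The forms
with rational coefficients make up $M^!_{k,L}(\Q)$.

Put $\xi f=2iv^k\,\ol{\partial f/\partial\bar\tau}$, and let $H_{k,L}$ consist of the
$f\in\calH_{k,L}$ for which $\xi f$ is a cusp form. By \cite[Section 3]{BF}, every harmonic
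form is a sum $f^++f^-$, where $f^+$ is a Laurent series in a fractional power of $q$. For
$f\in H_{k,L}$, the part $f^-$ is a series in the functions $\Gamma(1-k,4\pi mv)q^{-m}$ with
$m>0$. If $F$ has weight one and $G=\xi F$ is a holomorphic modular form, then
\begin{equation}\label{eq:Fminus}
 F^-=\sum_\beta\Big(\ol{c_G(0,\beta)}\log v
 -\sum_{m>0}\ol{c_G(m,\beta)}\,\Gamma(0,4\pi mv)\,q^{-m}\Big)\phi_\beta .
\end{equation}

Throughout, $P$ is a positive definite even lattice of rank two. Forms of weight one for
$\rho_P$ or $\rho_{P^-}$ satisfy $f_\beta=f_{-\beta}$. We use three standard facts.
\begin{itemize}
\item[(A)] Every $G\in M_{1,P}$ equals $\xi F$ for some $F\in\calH_{1,P^-}$
\cite[Theorem 3.7]{BF}.
\item[(B)] $M^!_{1,P}(\Q)$ spans $M^!_{1,P}$ \cite[Theorem 5.6]{McG}.
\item[(C)] Let $X=\sum_{n\gg-\infty}\sum_\beta x(n,\beta)q^n\phi_\beta$ be a formal series,
supported on $n\in-Q(\beta)+\Z$, with $x(n,\beta)=x(n,-\beta)$. If $\CT\langle f,X\rangle=0$
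for all $f\in M^!_{1,P}$, then $X\in M^!_{1,P^-}$. This is Serre duality
\cite[Theorem 3.1]{Bo99}.
\end{itemize}
The references for (B) and (C) deal with holomorphic forms. One reduces to that case by
multiplying by a power of $\Delta$.

\subsection{Theta functions and their lifts}

Let $L$ have type $(2,n)$, and let $z\subset L\otimes\R$ be a positive definite plane. For
$f\in H_{1-n/2,L}$ put
\begin{align*}
 \Theta_L(\tau,z)&=v^{n/2}\sum_{\lambda\in L'}
 e\big(Q(\lambda_z)\tau+Q(\lambda_{z^\perp})\bar\tau\big)\phi_{\lambda+L},\\
 \Phi_L(z,f)&=\int^{\reg}\langle f,\ol{\Theta_L(\tau,z)}\rangle\,v^{1-n/2}\,d\mu .
\end{align*}
Here $\int^{\reg}\varphi\,d\mu$ is the constant term at $s=0$ of the continuation of
$\lim_{Y\to\infty}\int_{\calF_Y}\varphi\,v^{-s}d\mu$, and $\calF_Y$ is the standard
fundamental domain cut off at height $Y$. For $f\in M^!_{1,P}$ and $G\in M_{1,P}$ we write
\[
 (f,G)=\int^{\reg}\langle f,\ol G\rangle\,v\,d\mu .
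\]
Let $N$ be negative definite of rank $n$, and let $\Theta_P$ and $\Theta_{N^-}$ be the
holomorphic theta functions of $P$ and $N^-$. At the point $z=P\otimes\R$ the definition gives
\begin{equation}\label{eq:split}
 \ol{\Theta_{P\oplus N}(\tau,z)}\,v^{1-n/2}=v\,\ol{\Theta_P}\otimes\Theta_{N^-}.
\end{equation}

Let $M\subset L$ have finite index. A form $f$ for $\rho_L$ gives a form $f_M$ for $\rho_M$,
whose component at $\mu$ is $f_{\mu+L}$ if $\mu\in L'/M$ and is zero otherwise
\cite[Lemma 3.1]{BY}. Directly from the definitions,
\begin{equation}\label{eq:res}
 (f_M)_0=f_0,\qquad \langle f_M,\ol{\Theta_M}\rangle=\langle f,\ol{\Theta_L}\rangle .
\end{equation}

Let $U$ and $T=\SO(U)$ be as in the introduction, with $T$ acting trivially on $U^\perp$.
(The group $\GSpin(U)$ used in \cite{E12} acts through $T$.) An element $h\in T(\Af)$ carries
$L$ to a lattice $hL\subset L\otimes\Q$ and identifies $L'/L$ with $(hL)'/hL$. Thus a form $f$
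for $\rho_L$ becomes a form $hf$ for $\rho_{hL}$, with the same zero component. By definition,
$\Phi_L(z_U,h,f)=\Phi_{hL}(U\otimes\R,hf)$. Likewise $\Theta_P(\tau,h)\in M_{1,P}$ is
$\Theta_{hP}$ with its components indexed by $P'/P$.

The function $\Theta_P(\tau,h)$ has constant term $\phi_0$. It depends only on the class of
$h$ in the finite group $T(\Q)\backslash T(\Af)/K$, where $K$ is a compact open subgroup fixing
each coset of $P$ in $P'$. All averages over $h$ are taken over this group.
\begin{itemize}
\item[(D)] The average of $\Theta_P(\tau,h)$ is the Eisenstein series $E_P$ (Siegel--Weil),
which is orthogonal to cusp forms. The normalized central derivative $\wt E_P\in\calH_{1,P^-}$
of the incoherent Eisenstein series satisfies $\xi\wt E_P=E_P$, and $\kappa(n,\beta)=0$ for
$n<0$. If $P$ has odd fundamental discriminant and $n>0$, then $\kappa(n,\beta)$ is a rational
multiple of the logarithm of a prime. See \cite[Section 2]{BY} and \cite{KY}, where the
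constant term is also evaluated.
\end{itemize}
In particular,
\[
 g_P(\tau,h)=\Theta_P(\tau,h)-E_P(\tau)
\]
is a cusp form whose average over $h$ is zero.

\subsection{Borcherds products on modular curves}

Let $L$ have type $(2,1)$ and contain a nonzero isotropic vector. Then $L\otimes\Q$ is
isometric to the space of rational binary quadratic forms with $Q=r\cdot\disc$, for some
$r\in\Q_{>0}$. We identify $z=x+iy\in\uhp$ with the plane orthogonal to the real forms that
vanish at $(z,1)$. Rational planes then correspond to imaginary quadratic points, and
\begin{equation}\label{eq:proj}
 Q(\lambda_z)=r\,|\lambda(z,1)|^2/y^2 .
\end{equation}

\begin{theorem}[Borcherds]\label{thm:B}
Let $g\in M^!_{1/2,L}(\Q)$. After $g$ is replaced by a positive integral multiple, there is a
meromorphic modular form $\Psi$ of integral weight $k=c_g(0,0)$ for a congruence subgroup of
$\SL_2(\Z)$, with algebraic Fourier coefficients, such that
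\[
 \Phi_L(z,g)=-4\log|\Psi(z)|-k\big(\log(r'\pi y^2)-\gamma\big).
\]
Here $r'\in\Q_{>0}$ and $\gamma$ is Euler's constant. The identity holds at every $z$ such that
$c_g(Q(\lambda),\lambda)=0$ for all nonzero $\lambda\in L'$ orthogonal to $z$.
\end{theorem}

This is \cite[Theorem 13.3]{Bo98}. The multiplier has finite order by the correction to
\cite{Bo99}, so it is trivial for a multiple of $g$. The coefficients are algebraic by the
product expansion: its factors involve only roots of unity, and its leading constant has
algebraic absolute value and may be taken positive.

Finally, a modular function for a congruence subgroup with algebraic Fourier coefficients takes
algebraic values at the imaginary quadratic points where it is finite \cite[Chapter 6]{Sh}.

\section{The theta lift at one CM point}\label{sec:value}

\begin{proposition}\label{prop:stokes}
Let $N$ be a negative definite even lattice of rank $n\ge0$ and let $f\in H_{1-n/2,P\oplus N}$.
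Suppose that $F\in\calH_{1,P^-}$ and $G=\xi F\in M_{1,P}$. With $\Theta=\Theta_{N^-}$ we have
\[
 \int^{\reg}\langle f,\ol G\otimes\Theta\rangle\,v\,d\mu
 +\int^{\reg}\langle\ol{\xi f},F\otimes\Theta\rangle\,v^{1+n/2}\,d\mu
 =\CT\langle f^+,F^+\otimes\Theta\rangle .
\]
\end{proposition}

\begin{proof}
The function $\varphi=\langle f,F\otimes\Theta\rangle$ has weight two for $\SL_2(\Z)$. By the
product rule, the sum of the two integrands is $-2iv^2\,\partial\varphi/\partial\bar\tau$.
By Stokes' theorem, its integral over $\calF_Y$ is the zeroth Fourier coefficient
$\int_0^1\varphi(u+iY)\,du$.

Let $G_\infty$ be the constant term of $G$, and put
$A=\CT\langle f^+,\ol{G_\infty}\otimes\Theta\rangle$. Up to $O(e^{-\varepsilon v})$, the zeroth
Fourier coefficients of $\varphi$ and of the two integrands are
\[
 \CT\langle f^+,F^+\otimes\Theta\rangle+A\log v,\qquad Av,\qquad 0 .
\]
To see this, multiply out the expansions, using \eqref{eq:Fminus} and
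$\bar q^{\,m}=e^{-4\pi mv}q^{-m}$. The powers of $q$ cancel in a zeroth coefficient. Every term
not listed contains a factor $e^{-4\pi mv}$ or $\Gamma(s,4\pi mv)$, with $m>0$ bounded away
from zero. Uniformly in $m$, such a factor is $O(e^{-\varepsilon v})$ times its value at $v=1$,
since $\Gamma(s,av)\le v^se^{-a(v-1)}\Gamma(s,a)$ for $v\ge1$. All the series converge
absolutely at $v=1$, so the claim follows.

The constant term of $\int_1^\infty v^{-1-s}dv=1/s$ is zero. Hence the left-hand side equals
$\lim_{Y\to\infty}\big(\int_0^1\varphi(u+iY)\,du-A\log Y\big)$, which is the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Replacing $L$ by $hL$, we may assume that $h=1$. Use \eqref{eq:res} for $M=P\oplus N$, then
\eqref{eq:split}, and then Proposition~\ref{prop:stokes} with $G=\Theta_P$.
\end{proof}

For $n=0$ the proposition gives
\begin{equation}\label{eq:pairing}
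 (f,\xi F)=\CT\langle f,F^+\rangle\qquad(f\in M^!_{1,P},\ \xi F\in M_{1,P}).
\end{equation}

\section{The coefficients of the preimages}

\subsection{Petersson products}

We first recall how to pass from $P$ to a modular curve \cite{V19,E17}. Take any nonzero
$\lambda_0\in P$ and put $m=Q(\lambda_0)$. Let $N=\Z w$ with $Q(w)=-m$. The lattice
$L=P\oplus N$ has type $(2,1)$ and contains the isotropic vector $\lambda_0+w$. Let
$z_0\in\uhp$ be the imaginary quadratic point given by $P\otimes\R$.

The weak Jacobi form $\varphi_{0,1}$ of weight $0$ and index $1$ has rational coefficients and
satisfies $\varphi_{0,1}(\tau,0)=12$ \cite[\S9]{EZ}. So the theta decomposition \cite[\S5]{EZ}
of $(\varphi_{0,1}/12)^m$ is a form $b\in M^!_{-1/2,N}(\Q)$ with
$\langle b,\Theta_{N^-}\rangle=1$. By \eqref{eq:split},
\begin{equation}\label{eq:curve}
 (f,\Theta_P)=\Phi_L(z_0,f\otimes b)\qquad(f\in M^!_{1,P}).
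\end{equation}

\begin{lemma}\label{lem:zero}
If $f\in M^!_{1,P}(\Q)$ and $f_0=0$, then $(f,\Theta_P)\in\calL$.
\end{lemma}

\begin{proof}
The vectors of $L'$ orthogonal to $z_0$ are the $\lambda\in N'$. For each of them, including
$\lambda=0$, the component $(f\otimes b)_\lambda=f_0b_\lambda$ vanishes. Hence
Theorem~\ref{thm:B} applies at $z_0$, with $k=0$. By \eqref{eq:curve}, a positive integral
multiple of $(f,\Theta_P)$ equals $-4\log|\Psi(z_0)|$, where $\Psi$ is a modular function with
algebraic coefficients. The value $\Psi(z_0)$ is algebraic.
\end{proof}

\begin{proposition}\label{prop:key}
We have $(f,g_P(\tau,h))\in\calL$ for all $f\in M^!_{1,P}(\Q)$ and all $h\in T(\Af)$.
\end{proposition}

\begin{proof}
Put $M=P\cap hP$. By \eqref{eq:res},
\[
 \big(f,\Theta_P(\tau,h)-\Theta_P\big)=(hf,\Theta_{hP})-(f,\Theta_P)
 =\big((hf)_M-f_M,\Theta_M\big).
\]
The zero component of $(hf)_M-f_M$ is $f_0-f_0=0$. So this number lies in $\calL$, by
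Lemma~\ref{lem:zero} for the lattice $M$. Since $E_P$ is the average of the theta functions,
each $g_P(\tau,h)$ is a rational combination of such differences.
\end{proof}

Taking for $f$ a cusp form $g_P(\tau,h')$, we see that the Petersson products studied in
\cite[Section 7.2]{E12} are covered as well.

\subsection{The choice of preimages}

A nonzero $f\in M^!_{1,P}$ has a nonzero coefficient $c_f(n,\beta)$ with $n\le1/12$.
Otherwise $\sum_\beta|f_\beta/\eta^2|^2$ would be an $\SL_2(\Z)$-invariant subharmonic function
that tends to zero at the cusp, and it would vanish by the maximum principle.

Order the indices $(n,\pm\beta)$ with $n\in Q(\beta)+\Z$ by the size of $n$, breaking ties in
any way. Let $J$ be the set of leading indices of the nonzero elements of $M^!_{1,P}(\Q)$.
By the bound just proved, each element of $J$ is followed by only finitely many others.
Gaussian elimination therefore gives, for each $(n,\pm\beta)\in J$, a form
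$f_{n,\beta}=f_{n,-\beta}\in M^!_{1,P}(\Q)$ with this leading index, with leading coefficient
$1/\#\{\beta,-\beta\}$, and with coefficient zero at all other elements of $J$. For indices
outside $J$, put $f_{n,\beta}=0$. Then every $f\in M^!_{1,P}(\Q)$ is the finite sum
\begin{equation}\label{eq:basis}
 f=\sum_{n,\beta}c_f(n,\beta)\,f_{n,\beta},
\end{equation}
because the difference of the two sides has coefficient zero at every element of $J$.
Note that $f_{n,\beta}$ is a cusp form for $n>0$ and is zero for $n>1/12$.

\begin{lemma}\label{lem:preimage}
Every $G\in M_{1,P}$ has a unique preimage $\wt G\in\calH_{1,P^-}$ under $\xi$ with holomorphic
part
\[
 X=\sum_{n\ge-1/12}\ \sum_\beta\,(f_{-n,\beta},G)\,q^n\phi_\beta .
\]
The map $G\mapsto\wt G$ is $\R$-linear.
\end{lemma}

\begin{proof}
By (A) there is a preimage $F$. For $f\in M^!_{1,P}(\Q)$, equations \eqref{eq:basis} and
\eqref{eq:pairing} give $\CT\langle f,X\rangle=(f,G)=\CT\langle f,F^+\rangle$. By (B) and (C),
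$X-F^+$ is weakly holomorphic. Put $\wt G=F+(X-F^+)$. Uniqueness and linearity follow from
\eqref{eq:Fminus}.
\end{proof}

We use the notation $\wt G$ only for cusp forms, so that $\wt E_P$ keeps its meaning from (D).

\begin{proof}[Proof of Theorem~\ref{thm:coeffs}\,\textup{(i)--(iii)}]
Put $\wt\Theta_P(\tau,h)=\wt E_P+\wt g_P(\tau,h)$. Part (i) holds because $g_P(\tau,h)$ has
average zero. By construction,
\[
 c_h^+(n,\beta)=\kappa(n,\beta)+\big(f_{-n,\beta},\,g_P(\tau,h)\big).
\]
This gives (ii), and with Proposition~\ref{prop:key} it gives (iii).
\end{proof}

\subsection{Lattices of arbitrary discriminant}\label{sec:general}

For odd fundamental discriminants, part (iv) follows from (iii) and (D), since then
$Q(\beta)\in\Z$ only for $\beta=0$. In general, the sum in (iv) equals $(hf,\Theta_{hP})$ by
\eqref{eq:pairing}. So (iv) follows from the next proposition, which is not needed elsewhere.
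We again leave the divisor where it is, and use the leading Laurent coefficient of $\Psi$ at
$z_0$. This is a quasi-pullback to a point; compare \cite{Sch,Ma}.

\begin{proposition}
If $f\in M^!_{1,P}(\Q)$ and $c_f(0,0)=0$, then $(f,\Theta_P)\in\calL$.
\end{proposition}

\begin{proof}
Let $g=f\otimes b$, with $f$ scaled so that Theorem~\ref{thm:B} applies. Put
$a(\lambda)=c_g(Q(\lambda),\lambda)$ and $k=a(0)$. Splitting the integral at $v=1$ gives, for
every $z\in\uhp$,
\[
 \Phi_L(z,g)=\int_{\calF_1}\langle g,\ol{\Theta_L(\tau,z)}\rangle\,v^{1/2}d\mu
 +\sum_{\lambda\in L',\ \lambda_z\ne0}a(\lambda)\,\Gamma\big(0,4\pi Q(\lambda_z)\big).
\]
We have $a(\lambda)=0$ for $Q(\lambda)\ll0$, and $a(\lambda)=O(e^{C\sqrt{|Q(\lambda)|}})$.
Hence the integral and the terms with $\lambda\notin N'$ add up to a function that is
continuous at $z_0$. Its value there is $\Phi_L(z_0,g)=(f,\Theta_P)$.

Only finitely many $\lambda\in N'$ contribute, and
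\[
 \sum_{\lambda\in N'}a(\lambda)=\CT\big(f_0\,\langle b,\Theta_{N^-}\rangle\big)=c_f(0,0)=0 .
\]
So the $a(\lambda)$ with $0\ne\lambda\in N'$ add up to $-k$. Each such $\lambda$ is a rational
binary form with root $z_0$. By \eqref{eq:proj}, $Q(\lambda_z)/|z-z_0|^2$ tends to a positive
rational number as $z\to z_0$. Since $\Gamma(0,t)=-\log t-\gamma+o(1)$ as $t\to0$, we get
\[
 \Phi_L(z,g)=(f,\Theta_P)+k\big(\log(\pi|z-z_0|^2)+\gamma\big)+\ell_1+o(1)
\]
with a constant $\ell_1\in\calL$. Compare this with Theorem~\ref{thm:B}. Euler's constant
cancels and $\operatorname{Im}z_0$ is algebraic, so
\[
 (f,\Theta_P)=-4\log|\Psi(z)|-2k\log\big(\pi|z-z_0|\big)+\ell_2+o(1),\qquad\ell_2\in\calL .
\]
The form $\omega=\frac1{2\pi i}\,j'/(j-j(z_0))$ has weight two and algebraic Fourier
coefficients, and $2\pi i(z-z_0)\,\omega(z)$ tends to $1$, $2$ or $3$. Therefore
\[
 (f,\Theta_P)\in-2\lim_{z\to z_0}\log\big|\Psi(z)^2\,\omega(z)^{-k}\big|+\calL .
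\]
Now $\Psi^2\omega^{-k}$ is a modular function with algebraic coefficients. As the limit is
finite, this function is finite and nonzero at $z_0$, and its value there is algebraic.
\end{proof}

\begin{remark}\label{rem:72}
In \cite[Theorem 7.2]{E12} one takes $f\in M^!_{1,P}(\Q)$ with $c_f(0,0)=0$ and polar part
$q^{-m}(\phi_\beta+\phi_{-\beta})-\sum_ja_jq^{-n_j}(\phi_{\beta_j}+\phi_{-\beta_j})$.
For this $f$, parts (iii) and (iv) of Theorem~\ref{thm:coeffs} give
\[
 c_h^+(m,\beta)\in\sum_ja_j\,\kappa(n_j,\beta_j)
 -\frac12\sum_{n\ge0}\sum_\mu c_f(n,\mu)\,c_h^+(-n,\mu)+\calL .
\]
This is the formula stated there, with the sign of the first sum corrected.
\end{remark}

\section{Scalar-valued forms}\label{sec:scalar}

It remains to translate. Let $P$ be $\Z^2$ with a form in the genus $\frakA$. For a form $F$ of
weight one for $\rho_P$ or $\rho_{P^-}$, put
\[
 \sigma F(\tau)=\sum_\beta F_\beta(|D|\tau).
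\]
The group $\Gamma_0(|D|)$ acts on $\phi_0$ by $\chi_D$, and $\sigma F$ is a constant multiple
of the image of $F_0$ under the Fricke involution. So $F_0$ and $\sigma F$ both have level
$|D|$ and character $\chi_D$. The map $\sigma$ commutes with $\xi$. We put
$\wt E_\frakA=\sigma\wt E_P$.

The lattices $hP$ run through the classes in $\frakA$, each equally often. Suppose that $hP$
belongs to $Q=[a,b,c]$. Its dual, with the quadratic form multiplied by $|D|$, belongs to the
equivalent form $[c,-b,a]$. Thus
\[
 \sigma\Theta_P(\tau,h)=\Theta_P(\tau,h)_0=\theta_Q,\qquad \sigma E_P=(E_P)_0=E_\frakA .
\]

Let $O=\prod_{p\mid D}\{\pm1\}\subset T(\Af)$. This group fixes every lattice and acts on the
cyclic group $P'/P$ of order $|D|$. Its orbits are the nonempty sets
$\{\beta:Q(\beta)\equiv n/|D|\bmod\Z\}$, and such a set has $2^{t(n)}$ elements. Hence $\sigma$
is injective on $O$-invariant forms. Let $G_Q$ be the average of $g_P(\tau,h\varepsilon)$ over
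$\varepsilon\in O$. It is $O$-invariant and $\sigma G_Q=(G_Q)_0=g_Q$. By injectivity, $G_Q$
depends only on $Q$, and $\sum_{Q\in\frakA}G_Q=0$.

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Put $\wt\theta_Q=\sigma(\wt E_P+\wt G_Q)$. Parts (i), (ii) and (iii) follow from
Lemma~\ref{lem:preimage}. Part (vii) follows from Proposition~\ref{prop:key} and (D).

If $c_Q^+(n)\ne0$, then $-n\equiv|D|Q(\beta)\bmod D$ for some $\beta$. So the forms in $\frakA$
represent $-n$ modulo $D$, which gives (iv).

By \eqref{eq:pairing}, $\CT\langle E_P,\wt G_Q^+\rangle=(E_P,G_Q)=0$. Since $E_P$ is
$O$-invariant, its coefficient at an index $(n/|D|,\beta)$ is $2^{-t(n)}e_\frakA(n)$. This
gives (vi).

For $n<0$ we have $c_Q^+(n)=(s,G_Q)$, where $s=\sum_\beta f_{-n/|D|,\beta}$ is a cusp form with
rational coefficients. We prove (v) in two steps.

First, $(s,G_Q)=c\,(s_0,g_Q)_{\Gamma_0(|D|)}$ with $c\in\Q^\times$ depending only on $D$.
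Indeed, $\rho_P$ is irreducible on the $O$-invariant vectors. The orbit sums have distinct
eigenvalues under translation, so a nonzero subrepresentation contains one of them. Applying
the inversion shows that it contains $\phi_0$, and applying it again shows that it contains all
orbit sums. Now add up the orthogonal projections onto the lines $\C\rho_P(\delta)^{-1}\phi_0$
for $\delta\in\Gamma_0(|D|)\backslash\SL_2(\Z)$. The sum commutes with $\rho_P$, and its trace
is a positive integer. By Schur's lemma it is a positive rational multiple of the projection
onto the $O$-invariants. The claim follows on writing the integral over
$\Gamma_0(|D|)\backslash\uhp$ as a sum over $\delta$.

Second, let $W_\frakA$ be the span of the $g_R$ with $R\in\frakA$. We claim that the orthogonal
projection of $S_1(\Gamma_0(|D|),\chi_D)$ onto $W_\frakA$ commutes with $\Aut(\C)$. As $\chi_D$
is primitive, the newforms are an orthogonal basis of this space, and $\Aut(\C)$ permutes them.
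The sum $W$ of the $W_\frakA$ over all genera is spanned by newforms, namely the theta series
of the class group characters $\psi$ with $\psi^2\ne1$. (See \cite[\S\S4.6, 4.8]{Mi} and
\cite[Proposition 2.7]{DS}.) Each $W_\frakA$ is stable under $\Aut(\C)$, hence so are $W$ and
$W^\perp$. Ideals of equal norm lie in the same genus. So forms from different $W_\frakA$ have
disjoint sets of exponents, and they are orthogonal by the Rankin--Selberg method. Thus
$W_\frakA^\perp$ is stable under $\Aut(\C)$ too, which proves the claim.

The projection of $c\,s_0$ is therefore $\sum_{R\in\frakA}a_R(n)g_R$ with $a_R(n)\in\Q$.
Since $(g_R,g_Q)_{\Gamma_0(|D|)}$ is real, (v) follows.
\end{proof}

\section{Singular moduli}\label{sec:GZ}

We finish with the example of \cite[Theorem 1.1]{E12}. Let $D$ be as above and let $Q=[a,b,c]$
be positive definite of discriminant $D$, with root $\alpha_Q\in\uhp$. For a negative
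fundamental discriminant $d$ prime to $D$, let $w_d$ be the number of roots of unity in
$\Q(\sqrt d)$, and put
\[
 \Psi(z,d)=\prod_{R\in\Cl(d)}\big(j(z)-j(\alpha_R)\big)^{4/w_d}.
\]

Let $L$ be the lattice of integral binary forms with even middle coefficient, with quadratic
form $\disc/4$. Then $L'$ consists of all integral forms, and $L'/L=\Z/2\Z$. There is a form
$f^{(d)}=q^{d/4}\phi_d+O(q^{1/4})$ in $M^!_{1/2,L}$, and by Borcherds' theorem
$\Phi_L(z,f^{(d)})=-2\log|\Psi(z,d)|$; see \cite[Theorem 3]{Za}.

Let $P=L\cap Q^\perp$. Then $N=2\Z Q$ and $N'=\Z Q/D$. The projection of
$\lambda=[a',b',c']\in L'$ to $N'$ is $mQ/D$, where $m=bb'-2ac'-2a'c$. It has norm $m^2/4D$.
The map $\lambda\mapsto m$ is onto $\Z$ with kernel $P$, and $m\equiv b'\bmod2$. Let
$\beta\in P'/P$ be the projection of a vector with $m=1$. As $P'$ is the projection of $L'$,
the class $\beta$ generates $P'/P$.

\begin{corollary}
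Let $F\in\calH_{1,P^-}$ be a preimage of $\Theta_P$ whose holomorphic part has coefficients
$c^+(n,\mu)$ that vanish for $n\le-1/4$. Such a form exists for every $D$, and
\[
 \log|\Psi(\alpha_Q,d)|=-\frac12\sum_{m\equiv d\bmod2}c^+\Big(\frac{Dd-m^2}{4|D|},\,m\beta\Big).
\]
\end{corollary}

\begin{proof}
Existence is Theorem~\ref{thm:coeffs}\,(ii). By Theorem~\ref{thm:value},
\[
 \Phi_L(\alpha_Q,f^{(d)})=\sum_{m\in\Z}\CT\big(f^{(d)}_{m\bmod2}\,F^+_{m\beta}\,q^{m^2/4|D|}\big).
\]
By the hypothesis on $F$, only the term $q^{d/4}\phi_d$ of $f^{(d)}$ contributes.
\end{proof}

Let $\fraka=\Z+\Z\alpha_Q$, an ideal of norm $1/a$. The map $\lambda\mapsto\lambda(\alpha_Q,1)$
identifies $P'$ with $\fraka^2$. By \eqref{eq:proj}, it carries $|D|$ times the quadratic form
to $a^2|\cdot|^2$. Hence $\sigma\Theta_P=\theta_{Q^2}$, and $\wt\theta_{Q^2}=\sigma F$ is a
preimage of $\theta_{Q^2}$. If $|D|$ is prime, then $\pm m\beta$ are the only classes of their
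norm, and the corollary becomes
\[
 \log|\Psi(\alpha_Q,d)|=-\frac14\sum_{m\equiv d\bmod2}\delta(m)\,
 c^+_{Q^2}\Big(\frac{Dd-m^2}4\Big),
\]
where $\delta(m)=2$ if $D\mid m$ and $\delta(m)=1$ otherwise. This is the formula of
\cite[Theorem 1.1]{E12}, for preimages of the shape $\sigma F$.

\begin{remark}
The scalar-valued formula is stated in \cite{E12} for composite $D$ too, but it can then fail,
and one needs the vector-valued form above. For $D=-15$ both classes have the same square, so
the right-hand side does not depend on $Q$. The two values $j(\alpha_Q)$ are the real roots of
$X^2+191025X-121287375$. They lie at different distances from $1728$, so
$|\Psi(\alpha_Q,-4)|$ does depend on $Q$.
\end{remark}

\end{document}
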